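# The Communication Complexity of Approximate ℓ∞ Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ℓ∞ regression when the rows are partitioned among $s$ servers that talk to a coordinator. For $d$ variables, $L$-bit entries and a constant approximation factor, Vempala, Wang and Woodruff left a gap between $\tilde O(sd^3L)$ and $\tilde\Omega(sd+d^2L)$ bits. We give a randomized protocol that uses $\tilde O((sd^{5/4}+d^2)L)$ bits, with no assumption on the condition number. We prove a matching lower bound, for any number of rounds, once $L$ exceeds $d^{3/4}$ by a polylogarithmic factor.

For shorter entries our bounds do not match, but $\tilde\Omega(sd^{8/7})$ bits are needed already when $L=\Theta(\log d)$. We also show that the known $\tilde O((sd+d^2)L)$ bound for $\ell_p$ regression with $p\le2$ fails for large constant $p$.

## 1 Introduction

We work in the *coordinator model*. Each of $s$ servers has a private channel to a coordinator, who decides which server to talk to next. A server's messages depend only on its input, the public randomness, and its earlier conversation with the coordinator. Computation is free, and the cost of a protocol is the total number of bits sent.

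In *ℓ∞ regression*, the $n$ rows of an integer matrix $[A\ b]$ are partitioned among the servers. The matrix $A$ has $d$ columns, and all entries have absolute value at most $2^L$. With probability at least $2/3$, the coordinator must output an $\hat x$ with
$$\|A\hat x-b\|_\infty\le\alpha\cdot\min_x\|Ax-b\|_\infty .$$
The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polylogarithmic in $sndL$.

### 1.1 Warm-Up

We first sketch where the exponent $5/4$ comes from. Sending a vector to every server costs about $sdL$ bits, so the question is how many such *broadcasts* are needed.

After a change of basis and scaling, the rows have length at most 1, the optimal cost is 1, and the optimal point has length at most about $\sqrt d$. A multiplicative weights method that averages $T$ points needs each residual only to accuracy about $T$. With $T$ broadcasts, we can keep every point that the method examines within distance $\sqrt{d/T}$ of a broadcast point. With $T$ more broadcasts, of Gaussian vectors, the servers can estimate the effect of the remaining displacement to accuracy $\sqrt d/T$. This is enough when $T=d^{1/4}$.

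For the lower bound we hide a chain of vectors $v_0,\dots,v_T$ of dimension about $K=d/T$. The link from $v_{t-1}$ to $v_t$ is a sum of about $T$ rows held by a random server. If all residuals are $O(\sqrt K)$, each link lets a certain inner product drop by only $O(\sqrt{TK})$. The whole chain must drop by about $K$, which is impossible when $K\gg T^3$. We show that following one link costs about as much as one broadcast.

### 1.2 Motivation and Previous Work

The ℓ∞ loss is the natural choice when every example must be fitted well, and minimizing it is a basic form of linear programming. Vempala, Wang and Woodruff [VWW20, Table 1] give the bounds $\tilde O(sd^3L)$ and $\tilde\Omega(sd+d^2L)$ for it.

Ghadiri et al. [GLP+24] obtained $\tilde O((sd+d^2)L)$ for $\ell_p$ regression with $1\le p\le2$, and $\tilde O((sd^{3/2}+d^2)L)$ for polynomially well-conditioned linear programs. Using high-precision inner products, they also proved an $\tilde\Omega(sdL)$ bound for least squares under a restriction on the number of rounds. We know of no earlier randomized lower bound for our problem that is superlinear in $d$ per server when $s\ge d$. The model in which the matrix is additively shared is different [LLW23].

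In sequential optimization, ball acceleration [CJJ+20] solves ℓ∞ regression with $\tilde O(d^{1/3})$ linear system solves [JLS22]. Related methods solve matrix games to accuracy $\epsilon$ with $\tilde O(\epsilon^{-2/3})$ matrix–vector products [KOS26]. These rates correspond to $d^{1/3}$ broadcasts.

Our protocol uses constraint reweighting in the manner of Clarkson [Cla95]. Our hard instance is a variant of Nemirovski's chain [Nem94]. We reduce to two players by symmetrization [PVZ12]: Alice plays a random server and Bob plays everyone else. The two-player analysis adapts the density-restoring partitions of query-to-communication lifting [GPW17, CFK+21] to ellipsoids. It also uses a real analogue of the inner product bound of [CG88].

### 1.3 Our Results and Paper Outline

**Theorem 1.** *Fix $\epsilon_0>0$. For $1+\epsilon_0\le\alpha\le\sqrt d$, ℓ∞ regression can be solved with $\tilde O\big((sd^{5/4}/\sqrt\alpha+d^2)L\big)$ bits.*

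**Theorem 2.** *Let $\Lambda=\log(sdL)$. There is a constant $c>0$ such that the following holds for large $d$. If*
$$1\le\alpha\le c\sqrt{d/\Lambda},\qquad s\ge d^{1/4},\qquad L\ge\sqrt\alpha\,d^{3/4}\Lambda^2,$$
*then ℓ∞ regression requires $\Omega\big(sd^{5/4}L/(\sqrt\alpha\,\Lambda^{1/4})\big)$ bits, even with $n\le s^2d^7L$ rows.*

The $\tilde\Omega(d^2L)$ bound of [VWW20] holds for every $\alpha$, and it dominates when $s<d^{1/4}$. Hence, for constant $\alpha>1$, polynomially bounded $s$ and $L$, and $L\ge\sqrt\alpha\,d^{3/4}\Lambda^2$, the complexity is
$$\tilde\Theta\big((sd^{5/4}+d^2)L\big).$$

Section 2 states our two-party lemma, which is proved in the appendix. Sections 3 and 4 prove the two theorems. Section 5 treats short entries and finite $p$.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Distance between distributions means total variation distance. The protocol uses one published result.

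**Fact 3** ([GLP+24, Theorem 1.5] with $p=1$). *Let $B$ be an $n\times d$ matrix with $L$-bit entries, partitioned by rows. With $\tilde O((sd+d^2)L)$ bits and probability $9/10$, the coordinator can obtain $\tilde B$ such that $\|\tilde Bx\|_1=(1\pm\frac12)\|Bx\|_1$ for all $x$.*

### 2.1 A Two-Party Lower Bound

Let $T\le K$ and $\ell$ be positive integers with $K\log d=o(\ell)$. Put
$$D=200TK,\qquad j=D\ell/100,\qquad \epsilon=2^{-5\ell},\qquad r=T+1,\qquad \theta=\sqrt{1-K^{-2}}.$$
Assume that $d/3\le D\le d$, and let $h\ge d^6$.

**2-LINK.** Draw the following independently:

- matrices $X,Y\in\mathbb R^{D\times K}$ with independent $N(0,d^{-4})$ entries;
- a Haar-random orthogonal $K\times K$ matrix $Q$;
- standard Gaussian vectors $U=(u_1,\dots,u_h)$ in $\mathbb R^K$.

Alice gets $X$ and $U$, and Bob gets $Y$. Both get $C=\epsilon Q-X^\top Y$, rounded to some fixed grid.

There is also a vector $w\in\mathbb R^K$. In the *null* case it is an independent standard Gaussian. In the *linked* case,
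$$w=Q^\top\Big(\frac{\theta}{\sqrt r}\sum_{k\in S}u_k+\frac{\zeta}{K}\Big),\tag{1}$$
where $S$ is a uniformly random $r$-subset of $[h]$ and $\zeta$ is a standard Gaussian. Here too $w$ is a standard Gaussian, independent of $(X,Y,Q,S)$.

The players communicate in a first phase without seeing $w$. Both then learn $w$ and communicate in a second phase, after which Bob outputs a bit.

**Lemma 4.** *Suppose that on every execution one of the following holds.*

*(a) The first phase has at most $Tj$ bits and the second has fewer than $j$ bits.*

*(b) The first phase has at most $h/d^3$ bits and the second is empty.*

*Then Bob's acceptance probabilities in the two cases differ by $O(1/d)$.*

## 3 The Upper Bound

Let $\mathcal A\subset\mathbb Z^{d+1}$ consist of the rows of $[A\ b]$ and their negatives. We minimize $\phi(x)=\max_{a\in\mathcal A}\langle a,x\rangle$ over $\mathcal H=\{x:x_{d+1}=-1\}$. Put $\Gamma=\log(2snd)$. "With high probability" means with failure probability $2^{-c_0\Gamma}$, for a constant $c_0$ as large as we need. To *fetch* a row is to send it to the coordinator.

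### 3.1 Broadcasting and Rounding

By Fact 3 and John's theorem, the coordinator obtains a positive semidefinite $H_0$ with
$$x^\top H_0x\le\phi(x)^2\le9n^2(d+1)\,x^\top H_0x .$$
If $\ker H_0$ meets $\mathcal H$, it outputs a point of cost zero. Otherwise it restricts to the orthogonal complement of the kernel. We may therefore treat $H_0$ as invertible.

The vectors to be broadcast can have very large coordinates. The next lemma removes this difficulty. A related truncation of high-order bits appears in [GLP+24].

**Lemma 5.** *If $\phi(x)\le\beta$ for a known $\beta=\mathrm{poly}(snd)$, then $\tilde O(dL)$ bits let a server learn $\langle a,x\rangle$ for all its rows, to any inverse polynomial accuracy.*

*Proof.* Send each coordinate of $x/\beta$ modulo 4, to precision $2^{-L}/\mathrm{poly}(snd)$. Since $a$ is integral, the server obtains $\langle a,x\rangle/\beta$ modulo 4, up to a small error. This number lies in $[-1,1]$, so it can be recovered. ∎

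**Lemma 6.** *With $\tilde O((sd+d^2)L)$ bits, the coordinator finds with high probability a Euclidean norm $\|\cdot\|$ such that $\phi(x)\le\|x\|\le R\,\phi(x)$, where $R=O(\sqrt{d\Gamma})$.*

*Proof.* Start with $H=H_0$, and call $a^\top H^{-1}a$ the *score* of $a$. We add $aa^\top$ to $H$ only when the score of $a$ exceeds 1. Each addition at least doubles $\det H$. After $k$ additions, $H\preceq(1+9kn^2(d+1))H_0$. So there are at most $N=\Theta(d\Gamma)$ additions.

In each round, broadcast $O(\Gamma)$ Gaussians of covariance $H^{-1}$. The servers use them to estimate the scores. They retire every row of score at most 1 and no row of score above 7, and report how many rows remain. The coordinator then fetches $8N$ uniformly random remaining rows, one at a time, adding each whose current score exceeds 1.

Scores never increase. As long as half of the remaining rows have score above 1, each draw causes an addition with probability at least $1/2$. With high probability this cannot last for $8N$ draws. Thus each round halves the number of remaining rows, and $O(\Gamma)$ rounds suffice. Take $\|x\|^2=7x^\top Hx$. ∎

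### 3.2 The Proof

Put $\eta=(\alpha-1)/2$. We give a procedure that takes a guess $\gamma$ and either aborts or returns a point of cost at most $(1+\eta)\gamma$. It does not abort if the optimum is at most $\gamma$.

Lemma 6 determines the optimum within a factor $R$, and $\alpha/(1+\eta)\ge1+\Omega(1)$. It therefore suffices to try $O(\log R)$ geometrically spaced guesses and use the smallest one that returns a point. Rescale $\mathcal H$ so that $\gamma=1$. For a large constant $c_1$, set
$$T=\big\lceil c_1\Gamma\sqrt{R/\eta}\,\big\rceil,\qquad \tau=\frac{\eta T}{2\ln 2n},\qquad \delta=\frac{\eta}{c_1\Gamma}.$$

**The procedure.** Start with $\mathcal S=\emptyset$ and $\sigma=0$. At all times, $x$ denotes the point of least norm in $\mathcal H$ that satisfies $\langle a,x\rangle\le1$ for all $a\in\mathcal S$. Abort if there is no such point, or if $\|x\|>R$. Perform the following $T$ times, and then return $\sigma/T$.

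1. For $k=1,\dots,\lceil R/\delta\rceil$, draw a row $a$ with probability proportional to $\pi_a=\exp(\langle a,\sigma+x\rangle/\tau)$. If $\langle a,x\rangle\ge1+k\delta$, add $a$ to $\mathcal S$ and restart this loop at $k=1$.
2. When the loop completes, add $x$ to $\sigma$.

If the optimum is at most 1, an optimal point is always feasible and has norm at most $R$, so the procedure does not abort. The feasible sets are convex and nested. Hence any earlier value $x$ and later value $x'$ satisfy
$$\|x'\|^2\ge\|x\|^2+\|x'-x\|^2.\tag{2}$$

**Lemma 7.** *The procedure makes $\tilde O(d)$ draws. With high probability, any point it returns has cost at most $1+\eta$.*

*Proof.* A restart at step $k$ moves $x$ by at least $k\delta$. By (2), it increases $\|x\|^2$ by at least $k\delta^2$. There are thus at most $R^2/\delta^2+(T+1)\lceil R/\delta\rceil=\tilde O(d)$ draws.

Fix $\sigma$ and $x$, and let $V=\max(0,\langle a,x\rangle-1)\le R$ for a drawn row $a$. The loop completes with probability
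$$\prod_k\big(1-\Pr[V\ge k\delta]\big)\le\exp(-\mathbf E\lfloor V/\delta\rfloor).$$
So, with high probability, every completed loop has $\mathbf E\langle a,x\rangle\le1+\eta/2$.

The function $\Phi(\sigma)=\tau\ln\sum_a e^{\langle a,\sigma\rangle/\tau}$ is convex. At each completed loop, therefore,
$$\Phi(\sigma+x)-\Phi(\sigma)\le\langle\nabla\Phi(\sigma+x),x\rangle=\mathbf E\langle a,x\rangle\le1+\eta/2 .$$
At the end, $\phi(\sigma)\le\Phi(\sigma)\le\tau\ln2n+T(1+\eta/2)=T(1+\eta)$. ∎

**Lemma 8.** *With high probability, the procedure can be simulated with $\tilde O((sdT+d^2)L)$ bits.*

*Proof.* Let $(\cdot,\cdot)$ be the inner product of $\|\cdot\|$. The coordinator broadcasts $T$ standard Gaussians $g_1,\dots,g_T$ for this inner product, and every new value of $\sigma$. It also broadcasts an *anchor* $\bar x$. The anchor starts as $x$, and is reset to $x$ whenever $\|x-\bar x\|^2>R^2/T$. By (2), there are at most $T$ resets.

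Whenever $x$ changes, the coordinator sends each server the $T$ numbers $(g_l,x-\bar x)$, with $O(\Gamma)$ bits each. The server estimates $\langle a,x\rangle$ by
$$\langle a,\bar x\rangle+\frac1T\sum_{l=1}^T\langle a,g_l\rangle\,(g_l,x-\bar x).$$
Suppose that $x$ and $\bar x$ are independent of the $g_l$. Bernstein's inequality then bounds the error for all rows by $O(\Gamma\|x-\bar x\|/\sqrt T)=O(\Gamma R/T)\le\tau/2$, with high probability. The servers thus have floating-point weights $\hat\pi_a$ within a factor $e$ of $\pi_a$.

Whenever the weights change, server $i$ reports its total weight, rounded up to a power of two $W_i$. To make a draw, the coordinator chooses $i$ with probability proportional to $W_i$. That server returns $(a,\hat\pi_a)$ with probability $\hat\pi_a/W_i$, and returns nothing with the remaining probability. The coordinator computes $\pi_a$ and accepts with probability $\pi_a/(e\hat\pi_a)$. A trial succeeds with constant probability, and an accepted row has exactly the required distribution.

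To justify the independence assumption, couple the simulation with an ideal run of the procedure that is independent of the $g_l$. The two can be kept identical until some estimate is inaccurate. A union bound over the $\tilde O(d)$ points of the ideal run shows that, with high probability, this never happens.

In total there are $O(T)$ broadcasts, $\tilde O(d)$ updates of $\tilde O(sT)$ bits each, and $\tilde O(d)$ fetched rows. ∎

Since $T=\tilde O(d^{1/4}/\sqrt\alpha)$, Lemmas 6–8 prove Theorem 1.

## 4 The Lower Bound

### 4.1 Proof Idea and the Hard Distribution

A server that knew its rows in the coordinates of the chain could recognize a link from a short sketch of $v_t$. We therefore confine the solution to a subspace that the servers do not know. Restricted to that subspace, a server's rows are determined by a matrix that it shares with the coordinator as in 2-LINK.

For a small constant $c_2$, take
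$$T=\Big\lfloor c_2\Big(\frac{d}{\alpha^2\Lambda}\Big)^{1/4}\Big\rfloor,\qquad K=2\Big\lfloor\frac{d}{406T}\Big\rfloor,\qquad \ell=\Big\lfloor\frac L{12}\Big\rfloor,\qquad h=sd^6L,$$
with the other parameters as in Section 2.1. The hypotheses of Theorem 2 give $K\log d=o(\ell)$ and $T\le s/2$. Choosing first $c_2$ and then $c$ small makes both $K/(\alpha^2T^3\Lambda)$ and $T$ exceed any desired constant.

The variables are $y_0,\dots,y_T\in\mathbb R^{K/2}$ and $z\in\mathbb R^{D_0}$, where $D_0=D+2(T-1)K$. There are at most $d$ of them. Draw standard Gaussians $v_0,\dots,v_T\in\mathbb R^{K/2}$, and matrices $Y_1,\dots,Y_T\in\mathbb R^{D_0\times K}$ with independent $N(0,d^{-4})$ entries. Write
$$x_t=(y_{t-1},y_t),\qquad w_t=(v_{t-1},-v_t),\qquad \psi=z-\sum_tY_tx_t .$$
We describe each row by its residual, which is an affine function of the variables.

**Common rows.** These are the variables themselves, together with the coordinates of $\epsilon^{-2}\psi$, $\epsilon^{-2}(y_0-v_0)$ and $\epsilon^{-2}y_T$. They go to one extra server, which we merge with the coordinator. This changes $s$ only by one.

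**Server rows.** For each *layer* $t\in[T]$, each server draws its own $X_t$, distributed like $Y_t$, and its own $Q_t,U_t$ as in 2-LINK. Let $C_t$ be $\epsilon Q_t-X_t^\top Y_t$, rounded to multiples of $\epsilon^2$. For each $u\in U_t$, the server gets the row
$$\epsilon^{-1}u^\top\Big(X_t^\top z-\sum_{t'\ne t}X_t^\top Y_{t'}x_{t'}+C_tx_t\Big).$$
Apart from the rounding, this equals
$$u^\top Q_tx_t+\epsilon^{-1}u^\top X_t^\top\psi.\tag{3}$$

**Links.** Choose distinct servers $i_1,\dots,i_T$ uniformly at random. The distribution $\mathcal D_k$ has $k$ links. For each $t\le k$, the pair $(Q_t,U_t)$ of server $i_t$ follows the linked law (1), conditioned on $w=w_t$. All other pairs are null.

Finally, round all coefficients to multiples of $2^{-\ell}$. After multiplication by $2^\ell$, they are integers of size at most $2^L$ with probability $1-o(1)$, and we truncate them otherwise. We measure costs before this multiplication.

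### 4.2 The Proof

**Lemma 9.** *Let $\rho=K/(20T\sqrt r)$. With probability $1-o(1)$, the optimum is at most $\rho/(2\alpha)$ under $\mathcal D_{T-1}$, and exceeds $\rho$ under $\mathcal D_T$.*

*Proof.* Gaussian tail bounds let us assume that $K/4\le|v_t|^2\le K$ and $|Y_t|\le1/T$ for all $t$. We may also assume that $|X_t|\le1$ and $|u|\le d$ at all servers, and that $|\zeta|\le2\sqrt K$ in every link. On points with coordinates of size at most $K$, the roundings then change each residual by $2^{-\Omega(\ell)}$.

Under $\mathcal D_{T-1}$, take $y_t=v_t|v_0|^2/|v_t|^2$ for $t<T$, take $y_T=0$, and choose $z$ so that $\psi=0$. Then $|x_t|,|z|\le3\sqrt K$, and $\langle w_t,x_t\rangle=0$ for $t<T$.

In a linked layer, given $(w_t,Q_t,S)$, each $u$ is Gaussian with covariance at most $I$ and mean a multiple of $Q_tw_t$. So in every layer, linked or null, $u^\top Q_tx_t$ is conditionally a centered Gaussian of variance at most $9K$. A union bound gives cost $O(\sqrt{K\Lambda})\le\rho/(2\alpha)$.

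Under $\mathcal D_T$, suppose that some point has cost at most $\rho$. Its coordinates have size at most $\rho$, and those of $\psi$, $y_0-v_0$ and $y_T$ have size at most $2\epsilon^2\rho$. By (3), $|u^\top Q_tx_t|\le2\rho$ for every server row. By (1),
$$|\langle w_t,x_t\rangle|\le2\sqrt r\,\rho+K^{-1}\cdot2\sqrt K\cdot\sqrt K\rho\le4\sqrt r\,\rho .$$
The sum of the $\langle w_t,x_t\rangle$ telescopes to $|v_0|^2\pm o(1)$. Hence $K/4-o(1)\le4T\sqrt r\rho=K/5$, a contradiction. ∎

Now fix a deterministic protocol that sends at most $sTj/4000$ bits. Divide its execution into *stages*. Stage $t$ begins when stage $t-1$ ends. It ends as soon as server $i_t$ has exchanged $j/4$ bits during the stage, or at least $Tj/4$ bits in total. A stage may be empty.

Define the *delayed process* $\mathcal I_k$ as follows. All servers start with null inputs. When a stage $t\le k$ ends, the input of server $i_t$ is redrawn with link $t$ present, conditioned on consistency with its conversation so far. If this condition has probability zero, the process stops.

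The *record* of an execution consists of the $Y_t$, the $v_t$, the $i_t$, and the transcript.

**Lemma 10.** *The records of $\mathcal D_t$ and $\mathcal I_t$ are at distance $O(t/d)$.*

*Proof.* Call this distance $e_t$, so that $e_0=0$. Let $\omega$ be the record cut off at the end of stage $t$, or at the end of the execution if that comes first.

Given the $Y_{t'}$, $v_{t'}$ and $i_{t'}$, the servers' inputs are independent. Putting link $t$ into server $i_t$ from the start therefore changes only one factor in the law of $\omega$: the probability that this server's input is consistent with its conversation. Let $\lambda(\omega)$ be the ratio of the new factor to the old one. The ratio is the same whether we modify $\mathcal D_{t-1}$ or $\mathcal I_{t-1}$. We claim that
$$\mathbf E_{\mathcal I_{t-1}}\max(0,1-\lambda)=O(1/d).\tag{4}$$

**Reduction.** Alice plays server $i_t$, and Bob simulates the rest of $\mathcal I_{t-1}$. Public randomness supplies the indices, and Alice's $X_{t'},Q_{t'},U_{t'}$ and the $Y_{t'}$ for all $t'\ne t$. The columns of these $X_{t'}$ and $Y_{t'}$ span a subspace of dimension $2(T-1)K$. The projections of $X_t$ and $Y_t$ onto this subspace are also public.

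The components of $X_t$ and $Y_t$ in the $D$-dimensional complement are the matrices $X,Y$ of 2-LINK, and $(Q_t,U_t,w_t)=(Q,U,w)$. Every product $X_{t'}^\top Y_{t''}$ other than $X_t^\top Y_t$ is public. The matrix $C_t$ is determined by rounding $C$ to a publicly shifted grid. So Alice can construct her rows.

The process $\mathcal I_{t-1}$ does not use $v_{t-1}$ or $v_t$ before stage $t-1$ ends. The first $t-1$ stages can therefore be the first phase of 2-LINK, and stage $t$ the second. Two control bits per simulated bit tell Alice who speaks and when a phase ends. If she has exchanged fewer than $Tj/4$ bits before stage $t$, condition (a) of Lemma 4 holds. Otherwise stage $t$ is empty and (b) holds. Bob accepts if $\lambda<1$, and his advantage is exactly the left side of (4). This proves the claim.

Write $\mathcal D_k$ and $\mathcal I_k$ also for the corresponding densities of $\omega$. Then
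$$\int\min(\mathcal D_t,\mathcal I_{t-1})\ge\int\min(\lambda,1)\min(\mathcal D_{t-1},\mathcal I_{t-1})\ge1-e_{t-1}-O(1/d).$$
The law of $\omega$ is the same under $\mathcal I_t$ as under $\mathcal I_{t-1}$. Given $\omega$, the processes $\mathcal D_t$ and $\mathcal I_t$ continue identically. Indeed, in both the current inputs follow their $\mathcal D_t$ laws, conditioned on consistency with the transcript. Hence $e_t\le e_{t-1}+O(1/d)$. ∎

**Lemma 11.** *In $\mathcal I_T$, all $T$ stages end with probability at most $0.03$.*

*Proof.* Call a stage *short* if it ends within $sj/400$ bits of total communication. Until stage $t$ ends, $\mathcal I_T$ agrees with $\mathcal I_{t-1}$. Given $i_1,\dots,i_{t-1}$ and the whole run of $\mathcal I_{t-1}$, the index $i_t$ is uniform among at least $s/2$ servers.

At most $s/100$ servers exchange $j/4$ bits among the $sj/400$ bits that follow stage $t-1$. At most $s/1000$ servers ever reach $Tj/4$ bits. So stage $t$ is short with probability at most $0.022$.

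If all stages end, the bound on the total communication forces at least $0.9T$ of them to be short. Markov's inequality completes the proof. ∎

*Proof of Theorem 2.* The processes $\mathcal I_{T-1}$ and $\mathcal I_T$ agree unless stage $T$ ends. By Lemmas 10 and 11, a protocol with at most $sTj/4000$ bits distinguishes $\mathcal D_{T-1}$ from $\mathcal D_T$ with advantage at most $0.03+o(1)$. By averaging, this also holds for randomized protocols.

Now take a regression protocol with output $\hat x$. Reject if $\|\hat x\|_\infty>K$. Otherwise, round $\hat x$ to multiples of $2^{-2L}$, send it to all servers, and accept if its cost is at most $\rho$. This adds $O(sdL)=O(sj)$ bits, and by Lemma 9 it has advantage at least $2/3-o(1)$. Since $T$ exceeds a large constant, the regression protocol sends $\Omega(sTj)=\Omega(sTdL)$ bits. ∎

## 5 Applications

**Short entries.** Extra variables can replace long coefficients.

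**Corollary 12.** *For constant $\alpha$, $d^{1/4}\le s\le\mathrm{poly}(d)$ and $6\log d\le L\le d^{3/4}$, ℓ∞ regression requires $\tilde\Omega(s(dL)^{8/7})$ bits.*

*Proof.* Take an instance with $d_0$ variables and $L_0\ge L$ bits per entry, written as in Section 3. Put $\beta=2^{\lfloor L/3\rfloor}$. For some $k=O(L_0/L)$, every row has an expansion $\beta^{-k}a=\sum_{l=1}^k\beta^{-l}a^{(l)}$ with integer digits of size less than $\beta$.

Use variables $x^{(0)}\in\mathcal H$ and $x^{(1)},\dots,x^{(k)}$. Replace each row by $\sum_l\langle a^{(l)},x^{(l)}\rangle$, and add the coordinates of $\beta^2(\beta x^{(l)}-x^{(l-1)})$ as rows. The new optimum is at most $\beta^{-k}$ times the old one.

Conversely, a point of new cost $\rho$ satisfies $\|x^{(l)}-\beta^{-l}x^{(0)}\|_\infty\le2\rho\beta^{-3}$. If there are at most $d$ new variables, this gives $\beta^{-k}\phi(x^{(0)})\le\rho+2d\rho/\beta^2\le2\rho$.

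Apply Theorem 2 with factor $2\alpha$, choosing $L_0=\tilde\Theta(d_0^{3/4})$ and $d_0L_0=\Theta(dL)$. The resulting bound is $\tilde\Omega(sd_0^2)=\tilde\Omega(s(dL)^{8/7})$. ∎

**$\ell_p$ regression.** The $\tilde O((sd+d^2)L)$ bound of [GLP+24] does not extend to all constant $p$.

**Corollary 13.** *For fixed $p>20$ and $s=L=d$, computing a 2-approximation for $\ell_p$ regression requires $\tilde\Omega(sd^{5/4-5/p}L)$ bits.*

*Proof.* With $n\le d^{10}$ rows, such a solution is a $2d^{10/p}$-approximation for ℓ∞. Apply Theorem 2. ∎

## 6 Concluding Remarks

Our bounds match only for long entries. For $L=\Theta(\log d)$ and many servers, the exponent of $d$ in the cost per server lies between $8/7$ and $5/4$. The main obstacle is the factor $d^{O(DK)}$ lost in Lemma 16 below.

We have also not determined the complexity when $\alpha$ tends to 1, or for general finite $p>2$.

## Appendix A: Omitted Proof for 2-LINK

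A *query* to $Q$ returns $Qg$ or $Q^\top g$ for a chosen vector $g$. The following lemma is proved in Appendix B.

**Lemma 14.** *Fix $U$ and a deterministic protocol that always satisfies condition (a). There is a randomized algorithm that makes at most $T$ queries to $Q$, only then reads $w$, and outputs a bit. For all fixed $Q$ and $w$, its acceptance probability is within $O(d^{-2})$ of the protocol's.*

*Proof of Lemma 4.* Fix the coins. Split the acceptance event according to whether the first phase exceeds $Tj$ bits. It then suffices to treat the two conditions separately.

**Condition (b).** Let $\Pi$ be the transcript. In the linked case, data processing and Shearer's inequality for the independent vectors $u_k$ give
$$I(w;X,Y,Q,S,\Pi)\le I\big((u_k)_{k\in S};\Pi\mid X,Y,Q,S\big)\le\frac rhH(\Pi)\le d^{-2}.$$
The null case is the product of the two marginals, so Pinsker's inequality applies.

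**Condition (a).** By Lemma 14, it suffices to consider a query algorithm that knows $U$. We may assume that it learns $Q$ on a subspace of dimension exactly $T$. Let $F$ be the image of this subspace.

The algorithm's view before it reads $w$ has the same law in both cases. Given that view, $Q=OQ_0$, where $Q_0$ is known and $O$ is Haar-random among the orthogonal maps that fix $F$ pointwise.

Put $\xi_S=r^{-1/2}\sum_{k\in S}u_k$. For fixed $U$, let $\Psi_F(U)$ be the distance of the law of $O(\theta\xi_S+\zeta/K)$ from the standard Gaussian. The advantage is at most $\mathbf E_U\sup_F\Psi_F(U)$.

First fix $F$. The polynomials invariant under all such $O$ are generated by the $T$ coordinates in $F$ and the squared norm in $F^\perp$. Take an orthonormal basis $\{H\}$ of them, graded by Hermite degree. Then
$$\sum_Hx^{\deg H}=(1-x)^{-T}(1-x^2)^{-1}\le(1-x)^{-r}\qquad(0\le x<1).$$
By Mehler's formula, the density of $O(\theta\xi_S+\zeta/K)$ relative to the Gaussian is $\sum_H\theta^{\deg H}\,\mathbf E_S[H(\xi_S)]\,H$.

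Let $S'$ be an independent copy of $S$, and put $k=|S\cap S'|$. Then $\mathbf E_U[H(\xi_S)H(\xi_{S'})]=(k/r)^{\deg H}$. The expected $\chi^2$-divergence is therefore at most
$$\mathbf E(1-\theta^2k/r)^{-r}-1\le\mathbf E\,K^{2k}-1\le(1+K^2r/h)^r-1=O(d^{-4}).$$
The first inequality uses $1-\theta^2x\ge(1-\theta^2)^x$ on $[0,1]$. Hence $\mathbf E_U\Psi_F=O(d^{-2})$.

It remains to take the supremum over $F$. Changing one $u_k$ changes $\Psi_F$ by at most $r/h$. Take a $d^{-4}$-net of the orthogonal group, which has size $d^{O(K^2)}$. By McDiarmid's inequality, the expected maximum of $\Psi_F$ over the corresponding subspaces is $O(d^{-2}+rK\sqrt{(\log d)/h})=O(d^{-2})$.

Rotating $F$ is equivalent to rotating $U$. Because of the noise $\zeta/K$, moving to the nearest point of the net changes $\Psi_F$ by at most $Kd^{-4}\mathbf E_S|\xi_S|$. This quantity has expectation $O(d^{-2})$. ∎

## Appendix B: Omitted Proof of the Simulation Lemma

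Let $\mu$ be the common law of $X$ and $Y$. Since $K\log d=o(\ell)$, every factor $d^{O(DK)}$ below is at most $2^j$.

### B.1 Dense Sets

A $K\times K$ matrix is *expanding* if all its singular values are at least 1. A *cell of shape $M$* is a set $\{Y:|(Y-Y_0)M|\le1\}$. Its measure is at most $d^{2DK}|\det M|^{-D}$.

A set $\mathcal Y$ is *dense with shape $M$* if it lies in a cell of shape $M$ and
$$\mu(\mathcal Y\cap\mathcal C)\le2d^{2DK}\mu(\mathcal Y)\,|\det P|^{-3D/4}$$
for every expanding $P$ and every cell $\mathcal C$ of shape $MP$. Its *potential* is $\mu(\mathcal Y)|\det M|^{3D/4}$, which is at most $d^{2DK}|\det M|^{-D/4}$.

**Lemma 15.** *Let $\mathcal Y$ be dense with shape $M$. Every subset of $\mathcal Y$ splits into a leftover of measure at most $2^{-8j}\mu(\mathcal Y)$ and finitely many dense sets. Each of these has shape $MP$ for some expanding $P$, and has at least $2^{-9j}$ times the potential of $\mathcal Y$.*

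*Proof.* Repeat the following while the remainder $\mathcal R$ has measure above $2^{-8j}\mu(\mathcal Y)$. Choose an expanding $P$ and a cell $\mathcal C$ of shape $MP$ that maximize $\mu(\mathcal R\cap\mathcal C)|\det MP|^{3D/4}$ within a factor 2, and remove $\mathcal R\cap\mathcal C$.

Products of expanding matrices are expanding, so near-maximality makes this piece dense. Comparison with the original cell gives the lower bound on its potential. That bound keeps $|\det MP|$ bounded above and the measure of the piece bounded below, so the process terminates. ∎

For a $K\times K$ matrix $\Theta$ with singular values $\sigma_i$, put $\Xi(\Theta)=\prod_i\max(1,\sigma_i)$.

**Lemma 16.** *Let $\mathcal X,\mathcal Y$ be dense with shapes $N,M$. Let $f,g$ be complex functions supported on them, with $|f|,|g|\le1$. Then*
$$\Big|\mathbf E\,f(X)g(Y)e^{i\langle N\Theta M^\top,\,X^\top Y\rangle}\Big|\le d^{O(DK)}\mu(\mathcal X)\mu(\mathcal Y)\,\Xi(\Theta)^{-D/4}.$$

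*Proof.* Write $\Theta=O_1\Sigma O_2^\top$, and use the coordinates $(X-X_0)NO_1$ and $(Y-Y_0)MO_2$. Their entries lie in $[-1,1]$. Absorb into $f$ and $g$ the terms of the phase that involve only one player. What remains is a sum of $DK$ terms $\sigma xy$, in which each singular value occurs $D$ times.

For a term with $\sigma>1$, put $q=\lceil20\sigma\rceil$. Round $x$ down to $\bar x=a/\sigma$ and $y$ down to $\bar y=2\pi b/q$, with $a,b$ integers. Then
$$\sigma xy=\frac{2\pi ab}{q}+\sigma(x-\bar x)\cdot y+\bar x\cdot\sigma(y-\bar y).$$
Each of the last two terms is a product of bounded functions of the separate inputs. So is each term with $\sigma\le1$. Expand the exponentials of all these products in Taylor series. At the cost of a factor $e^{3DK}$, we may absorb them into $f$ and $g$.

The integers $a$ and $b$ each range over fewer than $q$ consecutive values. The remaining kernel is therefore a submatrix of a tensor product of discrete Fourier matrices. Its operator norm is at most $21^{DK/2}\Xi^{D/2}$.

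Let $\Sigma_+=\mathrm{diag}(\max(1,\sigma_i))$. Each of Alice's rounding boxes is covered by $(2d)^{DK}$ cells of shape $NO_1\Sigma_+$. By density, it has probability at most $d^{O(DK)}\Xi^{-3D/4}$ conditioned on $\mathcal X$. The vector of these probabilities thus has Euclidean norm at most $d^{O(DK)}\Xi^{-3D/8}$. The same holds for Bob. Multiplying the three norms proves the lemma. ∎

We also need the estimate
$$\int\Xi(\Theta)^{-D/8}\,d\Theta\le2^{2K^2}\int\det(I+\Theta\Theta^\top)^{-2K}\,d\Theta\le(4\pi)^{K^2}.\tag{5}$$
The first inequality uses $D/8\ge4K$. For the second, integrate one column at a time. Each column lowers the exponent by $1/2$ and contributes at most $\int_{\mathbb R^K}(1+|z|^2)^{-K}dz\le\pi^K$.

### B.2 Proof of Lemma 14

**The tree.** Fix $C$. We refine the protocol into a tree of rectangles. Each node also carries a *reference* rectangle that contains it and whose two sides are dense.

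Both sides of the root are $\{Y:|Y|\le1,\ \sigma_{\min}(Y)\ge d^{-2}\}$. This set has measure $1-e^{-\Omega(D)}$ and is dense with shape $I$. Repeat the following three steps $T$ times.

1. Split according to the next $j$ bits of the first phase, keeping the reference.
2. Split Bob's side by Lemma 15. Each dense piece becomes his side of the reference.
3. Do the same for Alice.

Leftovers are leaves. One last step splits according to the second phase and the output bit. Only this step depends on $w$.

After step 3 the references are disjoint. Hence, at every level, the references have total measure at most $2^j$, counted with multiplicity. The bounds on the potential show that every shape satisfies
$$|\det M|\le2^{40Tj/D}=2^{0.4T\ell}.\tag{6}$$
In particular, $|\det N\det M|^K\le2^j$.

**The queries.** Along each path we maintain a subspace $G\subseteq\mathbb R^K$, initially zero. Let $M$ be Bob's current shape. As long as some vector $Mz$ with $|z|\le1$ is farther than $2^\ell$ from $G$, add it to $G$.

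The ellipsoids $\{Mz:|z|\le1\}$ grow along the path, so all the added vectors lie in the current one. They span a parallelotope of volume at least $2^{\ell\dim G}$ and at most $|\det M|$. By (6), $\dim G\le0.4T$. Define $F$ in the same way from Alice's shapes $N$.

For a node $\nu$, let
$$\mathcal B_\nu(\rho)=\{\Delta:\ \Delta=P_{F^\perp}\Delta P_{G^\perp},\ |\Delta|\le\rho\},\qquad \rho_k=2^{-4\ell}d^{-8k},$$
where $P_{F^\perp}$ and $P_{G^\perp}$ are orthogonal projections. Note that $\rho_{3T+1}\ge\epsilon\sqrt K$. For $\Delta\in\mathcal B_\nu(\rho_0)$, the nuclear norm satisfies
$$\|N^\top\Delta M\|_*\le2^{2\ell}\sqrt K\rho_0\le2^{-\ell}.\tag{7}$$

**Densities.** Let $p_\nu$ be the density of $X^\top Y$ under the restriction of $\mu\times\mu$ to the rectangle $\nu$. By Lemma 16 and (5), we may take it to be continuous.

Put $Z=\epsilon Q-C$. The joint density of seeing $C$ and reaching $\nu$ is $p_\nu(Z)$. This is valid because the tree depends on $C$ only through its rounding. All integrals over $C$ below are over $|C|\le2$, a set of volume at most $4^{K^2}$.

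Let $m_\nu$ be the measure of the reference of $\nu$. The Fourier transforms of its children $\nu'$ satisfy
$$\sum_{\nu'}\big|\hat p_{\nu'}(N\Theta M^\top)\big|\le2^jd^{O(DK)}m_\nu\,\Xi(\Theta)^{-D/4}.\tag{8}$$
For a protocol step, apply Lemma 16 to each of the at most $2^j$ children. In steps 2 and 3 only one side is split. There we multiply the parts by suitable unit scalars and apply Lemma 16 once.

A leftover child also has $|\hat p_{\nu'}|\le2^{-8j}m_\nu$. Take the geometric mean of this bound and Lemma 16, and invert the Fourier transform using (5) and (6). The leftovers of one level then have total probability at most $2^{3j-4j}=2^{-j}$.

Next let $P_{\nu'}(\Delta)$ be the Taylor polynomial of $p_{\nu'}(Z+\Delta)$ of degree $D/8-1$. For $\Delta\in\mathcal B_\nu(\rho_0)$, (7) shows that the corresponding Taylor remainder of $e^{-i\langle N\Theta M^\top,\Delta\rangle}$ is at most $(2^{-\ell}\Xi(\Theta))^{D/8}$. Since $\ell D/8=12.5j$, Fourier inversion with (5), (6) and (8) gives, at each level,
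$$\int\sum_\nu\sum_{\nu'}\ \sup_{\Delta\in\mathcal B_\nu(\rho_0)}\big|p_{\nu'}(Z+\Delta)-P_{\nu'}(\Delta)\big|\,dC\le2^{4j-12.5j}\le2^{-8j}.\tag{9}$$

**The densities are nearly constant in the unqueried directions.** Summing over the internal nodes $\nu$ of level $k$, define
$$W_k=\int\sum_\nu\ \sup_{\Delta\in\mathcal B_\nu(\rho_k)}p_\nu(Z+\Delta)\,dC,$$
$$E_k=\int\sum_\nu\sum_{\nu'}\ \sup_{\Delta\in\mathcal B_\nu(\rho_{k+1})}\big|p_{\nu'}(Z+\Delta)-p_{\nu'}(Z)\big|\,dC .$$
We show by induction that $W_k\le2$ and $E_k=O(d^{-3})$.

For $Y$ in the root set, $X^\top Y$ is Gaussian with covariance at least $d^{-8}I$. Hence $W_0\le\mathbf E\exp(d^4\rho_0|\xi|)\le2$, where $\xi$ is a standard Gaussian in $\mathbb R^{K^2}$.

Now consider the vector polynomial $P=(P_{\nu'})_{\nu'}$ at a node $\nu$. Let $b_\nu$ be the supremum of its $\ell_1$ norm on $\mathcal B_\nu(\rho_k)$. The $p_{\nu'}$ are nonnegative and sum to $p_\nu$. So (9) gives $\int\sum_\nu b_\nu\,dC\le W_k+2^{-8j}$.

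The ball $\mathcal B_\nu(\rho_k)$ contains a cube of half-side $\rho_k/K$, in at most $K^2$ coordinates. Markov's polynomial inequality says that $\sup|f'|\le(\deg f)^2\sup|f|$ on $[-1,1]$. Applying it repeatedly to signed sums of the $P_{\nu'}$ gives, for every multi-index $\beta$,
$$\|\partial^\beta P(0)\|_1\le(D^2K/\rho_k)^{|\beta|}\,b_\nu .$$
Summing the Taylor expansions term by term,
$$\sum_{\nu'}\ \sup_{\Delta\in\mathcal B_\nu(\rho_{k+1})}|P_{\nu'}(\Delta)-P_{\nu'}(0)|\le\big(e^{D^2K^3/d^8}-1\big)b_\nu\le2d^{-3}b_\nu .$$
With (9), this yields $E_k\le2d^{-3}(W_k+2^{-8j})+2^{-8j}$. The ball of a child lies in its parent's ball of the same radius, so $W_{k+1}\le1+E_k$. This completes the induction.

**The algorithm.** Sample $C$ as $-X^\top Y$ for fresh $X,Y$. By the covariance bound above, its law is within $d^4\epsilon\sqrt K+e^{-\Omega(D)}$ of the true one.

Then walk down the tree. At a node $\nu$, query $Q$ on the new directions of $G$, and $Q^\top$ on the new directions of $F$. These queries determine
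$$Z_\nu=\epsilon\,(Q-P_{F^\perp}QP_{G^\perp})-C .$$
Move to a child $\nu'$ with probability $p_{\nu'}(Z_\nu)/p_\nu(Z_\nu)$, or arbitrarily if the denominator is zero. Output the bit at the leaf, and reject at a leftover. There are at most $0.8T$ queries, and all of them precede the only step that uses $w$.

The true execution follows the same rule with $Z$ in place of $Z_\nu$, and $Z_\nu-Z\in\mathcal B_\nu(\rho_{3T+1})$. Nonnegative vectors $a,b$ satisfy
$$\|a\|_1\,\Big\|\frac a{\|a\|_1}-\frac b{\|b\|_1}\Big\|_1\le2\|a-b\|_1 .$$
So the two walks can be coupled to separate at level $k$ with probability at most $E_k$. Summing over the $3T+1$ levels, and adding the errors from the root and the leftovers, gives $O(d^{-2})$. ∎
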